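# Lyapunov graphs of Smale flows on closed orientable 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyapunov graphs of Smale flows have been classified on $S^3$ and on $S^2\times S^1$. We give a necessary and sufficient topological criterion on every closed orientable 3-manifold. We turn it into explicit inequalities on all connected sums of lens spaces and copies of $S^2\times S^1$ and, for graphs without saddle periodic orbits, on all non-Haken manifolds. The main step shows that any 3-dimensional cobordism is a basic block for any nontrivial irreducible subshift of finite type, provided that two necessary numerical conditions hold.

## 1. Results

All 3-manifolds are compact, connected and oriented. Homology has coefficients in $\mathbb F_2$. For closed $M$, put $b(M)=\dim H_1(M)$ and let $g(M)$ be the Heegaard genus.

A *Smale flow* is a smooth flow whose chain recurrent set is hyperbolic of dimension at most one and whose stable and unstable manifolds meet transversally. By Bowen [1], each basic set is a rest point, a periodic orbit, or is topologically equivalent to the suspension $\Lambda_A$ of the edge shift of an irreducible nonnegative integer matrix $A$ that is not a permutation matrix. We call the last kind *chaotic*, and put
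$$k(A)=\dim\ker (I-A \bmod 2).$$
For a saddle periodic orbit we put $k=1$.

Collapsing the components of the level sets of a Lyapunov function gives a *Lyapunov graph*. Its vertices are labelled by the basic sets, up to topological equivalence. Each edge $e$ is oriented by the flow and weighted by the genus $g_e$ of its level surfaces.

Throughout, $L$ is a finite connected directed graph without oriented cycles, with such labels and weights, and $\beta(L)$ is its cycle rank. We say that $L$ is *realized on* $M$ if it is a Lyapunov graph of a Smale flow on $M$.

### Previous results

The realizable graphs were determined on $S^3$ by Franks [7] for nonsingular flows and by de Rezende [13] in general. On $S^2\times S^1$ they were determined by Yu [18] for nonsingular flows and by de Rezende, Ledesma and Manzoli Neto [14] in general. Chen [3] recently treated nonsingular Morse–Smale flows on $S^2\times S^1$ with finer labels. I know of no classification for Smale flows on any other closed 3-manifold.

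For general $M$, Cruz and de Rezende [5] bounded $\beta(L)$, and Michalak [9] determined the unweighted Reeb graphs of Morse functions up to homeomorphism. Yu [19] proved that every $M$ carries a *simple* Smale flow: one whose basic sets are an attracting orbit, a repelling orbit and one saddle set.

### Notation

Let $e_v^+$ and $e_v^-$ be the numbers of incoming and outgoing edges at $v$, and let $G_v^\pm$ be the sums of their weights. We often omit the subscript. Call $L$ *admissible* if every vertex satisfies the relevant condition below.

* **(a)** A rest point of index 0 has exactly one edge, incoming and of weight 0. An attracting orbit has exactly one edge, incoming and of weight 1. The same holds with outgoing edges for rest points of index 3 and repelling orbits.
* **(b)** A rest point of index 1 has $e^+=1$, $e^-\in\{1,2\}$ and $G^+=G^-+2-e^-$. For index 2, exchange the superscripts $+$ and $-$.
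* **(c)** A saddle orbit or chaotic vertex has $1\le e^\pm\le k+1$ and $e^++G^-=e^-+G^+$.

Define the *width* of $v$ by $w_v=\max(G^+,G^-)$ in cases (a) and (b), and by
$$w_v=k+1-e^-+G^-=k+1-e^++G^+$$
in case (c). Thus $w_v\ge G_v^\pm$ always. The *defect* is
$$d_v=\max(0,\,w_v-G_v^+-G_v^-).$$
It vanishes in cases (a) and (b). A saddle orbit has $d_v=1$ if $e^\pm=1$ and $G^\pm=0$, and has $d_v=0$ otherwise. Let $o(L)$ be the number of saddle orbits of defect 1. Put
$$n_-(L)=\beta(L)+\sum_v d_v,\qquad n_+(L)=\beta(L)+\sum_v w_v-\sum_e g_e .$$

A *cobordism* is a 3-manifold $W$ with a splitting $\partial W=\partial_+W\sqcup\partial_-W$ into closed surfaces. A *diagram* for $W$ is a closed connected surface $\Sigma$ with disjoint *upper curves* $\alpha_i^+$ and disjoint *lower curves* $\alpha_j^-$, the two families being transverse, such that $W$ is $\Sigma\times[-1,1]$ with 2-handles attached along the $\alpha^\pm_i\times\{\pm1\}$. If both $\partial_\pm W$ are nonempty, Morse theory provides a diagram. The intersection matrix mod 2 then presents $H_1(W,\partial_-W)$.

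### New results

**Theorem A.** *Let $W$ be a cobordism with $\partial_\pm W\neq\emptyset$, and let $A$ be irreducible and not a permutation matrix. Suppose that*
$$\chi(\partial_+W)=\chi(\partial_-W),\qquad \dim H_1(W,\partial_-W)=k(A).$$
*Then $W$ carries a smooth nonsingular vector field, pointing inward on $\partial_+W$ and outward on $\partial_-W$, whose maximal invariant set is hyperbolic and topologically equivalent to $\Lambda_A$.*

Let $v$ be a vertex of an admissible graph. A cobordism $W$ has *type $v$* if the components of $\partial_+W$ and $\partial_-W$ correspond to the incoming and outgoing edges at $v$, with genera equal to the weights, and the following condition holds.

| Label of $v$ | Condition on $W$ |
|---|---|
| rest point of index 0 or 3 | $W$ is a ball |
| attracting or repelling orbit | $W$ is a solid torus |
| rest point of index $i=1,2$ | $W$ is $\partial_-W\times[0,1]$ with one $i$-handle |
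| saddle orbit | $W$ has a diagram with one upper and one lower curve, meeting in two points |
| chaotic set $\Lambda_A$ | $\dim H_1(W,\partial_-W)=k(A)$ |

An *$L$-decomposition* of $M$ is a splitting of $M$ along disjoint closed surfaces $S_e$, with dual graph $L$, into cobordisms $W_v$ of type $v$.

**Theorem B.** *Let $M$ be any closed orientable 3-manifold. Then $L$ is realized on $M$ if and only if $L$ is admissible and $M$ has an $L$-decomposition. In particular, realizability depends on a chaotic label only through $k(A)$.*

**Theorem C.** *Let $M$ be the connected sum of $n\ge0$ copies of $S^2\times S^1$ and $m\ge0$ lens spaces with nontrivial finite fundamental group, exactly $\rho$ of which are $\mathbb{RP}^3$. Then $L$ is realized on $M$ if and only if it is admissible and*

1. $\beta(L)\le n$ *and* $\beta(L)+o(L)\le n+\rho$;
2. $n_-(L)\le b(M)\le n_+(L)$;
3. *if $L$ has no chaotic vertex, then* $n+m\le n_+(L)$.

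*If $L$ has a chaotic vertex, the same conditions characterize realizability on $M\#Z$, for every $\mathbb F_2$-homology sphere $Z$.*

In particular, an admissible graph is realized on $\#^n(S^2\times S^1)$ exactly when
$$n_-(L)\le n\le n_+(L).$$
The case $n=0$ is the theorem of [13], and the case $n=1$ is the main theorem of [14]. To compare the statements, note that $d_v=\max(0,k+1-G^--e^+)$ in case (c). Also $n_+\ge n_-$, with strict inequality exactly when some weight is positive (see §7).

A *filling* of $W$ is a closed manifold obtained by gluing a handlebody to each boundary component. *Non-Haken* means irreducible and containing no closed orientable incompressible surface of positive genus.

**Theorem D.** *Let $M$ be closed and non-Haken. Then $L$ is realized on $M$ if and only if $L$ is an admissible tree with a vertex $v$ such that $d_u=0$ for all $u\ne v$ and one of the following holds:*

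1. *$v$ is chaotic and $d_v\le b(M)\le w_v$;*
2. *$v$ is a rest point or an attracting or repelling orbit, and $g(M)\le w_v$;*
3. *$v$ is a saddle orbit and $M$ is a filling of a cobordism of type $v$.*

*These conditions are sufficient on every closed orientable 3-manifold.*

**Theorem E.** *Let $M$ be any closed orientable 3-manifold. Suppose that $L$ is admissible and that all its vertices are sinks or sources, except for one chaotic vertex $v$. Then $L$ is realized on $M$ if and only if $d_v\le b(M)\le w_v$. In particular, a chaotic set $\Lambda_A$ is the saddle set of a simple Smale flow on $M$ if and only if*
$$|k(A)-b(M)|\le1 .$$

The last statement sharpens the existence theorem of [19]. The criteria in Theorem B and in case 3 of Theorem D are topological; I do not claim numerical forms of them.

## 2. Tools

Besides standard Morse theory, hyperbolic theory and 3-manifold topology, we use the following results.

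**(T1)** (Franks [6].) Let $A,A'$ be irreducible nonnegative integer matrices, neither a permutation matrix. If $I-A$ and $I-A'$ have equal determinants and isomorphic cokernels over $\mathbb Z$, then $\Lambda_A$ and $\Lambda_{A'}$ are topologically equivalent.

**(T2)** (Bowen–Franks [2]; see [14, §2.2].) Let $W$ be the piece around a chaotic basic set $\Lambda_A$ of a Smale flow, cut out by regular level surfaces of a Lyapunov function. Then $H_j(W,\partial_-W)$ has dimension $k(A)$ for $j=1,2$, and vanishes otherwise.

**(T3)** (See [8, 11].) The corresponding piece around a hyperbolic rest point is a collar on $\partial_-W$ with one handle of the same index. Around a hyperbolic periodic orbit it is a collar with one round handle, possibly twisted.

**(T4)** (Conley [4], Wilson [17].) Every smooth flow on a closed manifold has a smooth Lyapunov function.

To obtain transversality we will use basic sets with very thin invariant laminations. Call a one-dimensional saddle basic set *thin* if the following holds on some cross-section $D$ meeting all its orbits: the tangent lines to the local unstable curves form a set of upper box dimension less than $3/2$ in the projectivized tangent bundle $PTD$, and so do the tangent lines to the local stable curves.

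## 3. From a diagram to a hyperbolic set

**Proposition 1.** *Let $W$ have a diagram with $m$ upper and $m$ lower curves such that*
$$|\alpha_i^+\cap\alpha_j^-|=\delta_{ij}+A_{ij},$$
*where $A$ is nonnegative and irreducible. Then $W$ carries a smooth nonsingular vector field, inward on $\partial_+W$ and outward on $\partial_-W$, whose maximal invariant set is a thin hyperbolic saddle set equivalent to the suspension of the edge shift of $A$.*

We cancel the critical points of a Morse function in pairs, although each pair may be joined by several orbits. The unused orbits become the edges of the shift. The mechanism is that of Shilnikov's saddle-saddle bifurcation [16], but we give a direct proof.

### Step 1. Normal form

The diagram gives a Morse function with index 1 points $p_j$ below $\Sigma$ and index 2 points $q_i$ above it. It also gives a descending gradient-like field $X$, linear with eigenvalues $\pm1$ near the critical points, such that
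$$W^u(q_i)\cap\Sigma=\alpha_i^+,\qquad W^s(p_j)\cap\Sigma=\alpha_j^-.$$
Choose $o_i\in\alpha_i^+\cap\alpha_i^-$, and let $I_i$ be the closure of its orbit. Call the remaining orbits from the $q_i$ to the $p_j$ *connections*. They are the edges of a directed graph on $\{1,\dots,m\}$ with adjacency matrix $A$.

Without changing the diagram, we may assume that there are coordinates near $I_i$ in which
$$X=(-x,\;y,\;a(z)),\qquad p_i=(0,0,-1),\quad q_i=(0,0,1), \tag{1}$$
with $a<0$ for $|z|<1$ and $a>0$ for $|z|>1$. This is the normal form in the proof of [10, Theorem 5.4]. We recall the argument.

Take $a(z)=|z|-1$ near $\pm1$, and extend the linear charts at $q_i$ and $p_i$ along $I_i$ by the flow. They induce germs $\psi^\pm$ from the plane $z=0$ to $(\Sigma,o_i)$. The germ $\psi^+$ sends the $y$-axis to $\alpha_i^+$, and $\psi^-$ sends the $x$-axis to $\alpha_i^-$. Fix a chart $\psi$ with both properties.

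Reflections in $x$ and $y$ preserve (1). We may therefore assume that $\psi\circ(\psi^\pm)^{-1}$ preserves the orientation and the sides of $\alpha_i^\pm$. This germ then extends to a diffeomorphism of $\Sigma$ that is supported near $o_i$, preserves $\alpha_i^\pm$, and is isotopic to the identity. Inserting these isotopies into the flow just above and below $\Sigma$ makes $\psi^+=\psi^-$. The two charts now differ on their overlap only by a shift along orbits. Interpolating this shift and multiplying $X$ by a positive function gives (1).

By also inserting small slides along the curves, we arrange that no connection runs along a $z$-axis.

### Step 2. Boxes and tubes

Take disjoint thin boxes around the $I_i$. After rescaling $x$ and $y$, and reparametrizing $z$ outside $[-1,1]$, they have the form
$$B_i=\{|x|\le1,\ |y|\le1,\ |z|\le2\}.$$
Put $B=\bigcup B_i$. If the boxes are thin enough, a connection $\gamma$ from $q_i$ to $p_j$ meets $B$ only in an initial ray and a terminal ray. It leaves $B_i$ at $(0,\sigma^+_\gamma,z^+)$ and enters $B_j$ at $(\sigma_\gamma^-,0,z^-)$, where $\sigma^\pm_\gamma\in\{1,-1\}$ and
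$$\tfrac12<z^+<2,\qquad -2<z^-<-\tfrac12. \tag{2}$$

Nearby orbit segments run from $(x,\sigma_\gamma^+,z^+)$ to $(\sigma^-_\gamma,y,z^-)$. Those in $W^u(q_i)$ have $x=0$, and those in $W^s(p_j)$ have $y=0$. By transversality, $(x,y)$ are coordinates on the set of these segments.

Fix a small $\delta>0$. The segments with $|x|,|y|\le\delta$ form disjoint *tubes*, one for each connection, which meet $B$ only at their ends. Identify a cross-section $D_\gamma$ of each tube with $[-\delta,\delta]^2$. The heights $z^\pm$ are smooth functions on $D_\gamma$ satisfying (2). Put $D=\bigcup D_\gamma$.

Let $K$ be the union of the sets $\{|x|,|y|\le\varepsilon,\ |z|\le1+\varepsilon\}\subset B_i$. For small $\varepsilon$ we have:

> **(∗)** An $X$-orbit segment with both ends in $K$ either lies in $B$, or leaves $B$ exactly once and does so through a tube.

Indeed, as $\varepsilon\to0$, any sequence of such segments has a subsequence converging to a broken orbit segment with ends in $\bigcup I_i$. Since $X$ is gradient-like, the limit either lies in one $I_i$ or is the closure of one connection. In both cases the nearby segments satisfy (∗). Fix such an $\varepsilon$.

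### Step 3. Cancellation

Choose $\tau>0$ and a smooth even function $\theta:\mathbb R\to[0,1]$, supported in $(-\varepsilon,\varepsilon)$ and equal to 1 on $[-e^{-\tau},e^{-\tau}]$. Choose a smooth function $\tilde a>0$ on $[-2,2]$ with $\tilde a=a$ for $|z|\ge1+\varepsilon$ and $\tilde a\le1/(4\tau)$ for $|z|\le\frac12$. In each box replace $X$ by
$$X'=\bigl(-x,\;y,\;a(z)+\theta(x)\theta(y)(\tilde a(z)-a(z))\bigr).$$
Then $X'=X$ outside $K$, and $X'$ has no zeros. Put
$$\Theta=\int_{-1/4}^{1/4}\frac{dz}{\tilde a(z)}\ge2\tau,\qquad \lambda=e^{-\Theta}.$$
By decreasing $\tilde a$ inside $(-\frac14,\frac14)$ only, we can make $\lambda$ as small as we wish. All other data stay fixed, and the constants $C$ below are independent of $\lambda$.

Let $\Lambda$ be the maximal invariant set of $X'$. No forward orbit stays in a box: it would have $y=0$, and so would eventually satisfy $\dot z=\tilde a(z)>0$. The same holds for backward orbits. No half-orbit in $\Lambda$ avoids $K$, since it would be an $X$-orbit and would converge to a critical point in the interior of $K$. By (∗), every orbit in $\Lambda$ therefore alternates forever, in both time directions, between tubes and boxes.

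### Step 4. The return map

Consider a passage through a box from the tube of $\gamma$ to the tube of $\gamma'$. It enters at $(\sigma_\gamma^-,y,z^-)$, exits at $(x',\sigma^+_{\gamma'},z^+)$, and takes some time $T$. With $s=e^{-T}$, we have $y=\sigma^+_{\gamma'}s$ and $x'=\sigma^-_\gamma s$.

For $|z|\le1$ we have $\dot z\le\tilde a(z)$, so $T\ge\Theta\ge2\tau$. During the time interval $[0,\tau]$ we thus have $\theta(y(t))=1$, and
$$\dot z=a(z)+\theta(e^{-t})(\tilde a(z)-a(z)).$$
The solution stays above $-2$ because $a(-2)>0$. It stays below $-\frac14$ by (2) and the bound on $\tilde a$. Hence $z(\tau)=\Psi^-(z^-)$, where $\Psi^-$ is smooth and independent of $T$ and $\lambda$. Likewise $z(T-\tau)=\Psi^+(z^+)>\frac14$.

On $[\tau,T-\tau]$ we have $\dot z=\tilde a(z)$. Therefore
$$T=\Theta+2\tau+\int_{\Psi^-(z^-)}^{-1/4}\frac{dz}{\tilde a}+\int_{1/4}^{\Psi^+(z^+)}\frac{dz}{\tilde a}.$$
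Conversely, if $T$ is given by this formula, the three partial solutions join to form such a passage.

Exponentiating, we find positive smooth functions $U_\gamma,V_\gamma$ on $D_\gamma$, independent of $\lambda$, with the following property. For consecutive edges $\gamma,\gamma'$, one box passage takes $(x,y)\in D_\gamma$ to $(x',y')\in D_{\gamma'}$ if and only if
$$y=\sigma_{\gamma'}^+s,\qquad x'=\sigma_\gamma^-s,\qquad s=\lambda\,U_\gamma(x,y)\,V_{\gamma'}(x',y'). \tag{3}$$

### Step 5. Coding and hyperbolicity

Fix a bi-infinite edge path $(\gamma_n)$. By (3), the orbits with this itinerary correspond to the fixed points of
$$(s_n)\longmapsto\bigl(\lambda\,U_{\gamma_n}(\pm s_{n-1},\pm s_n)\,V_{\gamma_{n+1}}(\pm s_n,\pm s_{n+1})\bigr)$$
in $[0,\delta]^{\mathbb Z}$, where the path determines the signs. For small $\lambda$, uniformly in the path, this map is a contraction in the supremum norm and takes values in $(0,\delta/2]^{\mathbb Z}$.

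So each itinerary belongs to exactly one point of $\Lambda\cap D$, and this compact set lies in the interior of $D$. The itinerary map is a continuous bijection, hence a conjugacy from the return map to the edge shift of $A$. Thus $\Lambda$ is equivalent to the suspension of that shift.

Suppose the derivative of the return map sends $(\xi,\eta)$ to $(\xi',\eta')$. Differentiating (3) gives
$$|\eta|=|\xi'|\le C\lambda(|\xi|+|\eta|+|\xi'|+|\eta'|).$$
For small $\lambda$ this implies $|\eta|=|\xi'|\le\frac13(|\xi|+|\eta'|)$. Consequently
$$|\xi|\le|\eta|\ \Rightarrow\ |\eta'|\ge2|\eta|=2|\xi'|,\qquad |\eta'|\le|\xi'|\ \Rightarrow\ |\xi|\ge2|\xi'|=2|\eta|.$$
By the cone criterion, $\Lambda$ is hyperbolic of saddle type.

### Step 6. Thinness

Let $\mathcal G$ be the set of $C^2$ functions $\varphi:[-\delta,\delta]\to[-\delta,\delta]$ with $|\varphi'|,|\varphi''|\le1$. By (3), the image in $D_{\gamma'}$ of the graph $x=\varphi(y)$ in $D_\gamma$ is given by $x'=\pm s$, where
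$$s=\lambda H_\varphi(s,y'),\qquad H_\varphi(s,y')=U_\gamma(\varphi(\pm s),\pm s)\,V_{\gamma'}(\pm s,y').$$
We have $\|H_\varphi\|_{C^2}\le C$ and $\|H_\varphi-H_{\tilde\varphi}\|_{C^1}\le C\|\varphi-\tilde\varphi\|_{C^1}$. For small $\lambda$ there is a unique solution $s(y')$, and
$$\frac{ds}{dy'}=\frac{\lambda\,\partial_{y'}H_\varphi}{1-\lambda\,\partial_sH_\varphi}.$$
It follows that this graph transform maps $\mathcal G$ into itself and contracts $C^1$ distances by a factor $\kappa=C\lambda$.

Each local unstable curve lies on the $C^1$ limit of the iterated transforms along its past itinerary. Let $\nu$ be the number of connections. For every $n$, each such limit is within $C\kappa^n$, in the $C^1$ norm, of one of at most $\nu^{n+1}$ members of $\mathcal G$. The tangent lines to a member of $\mathcal G$ form a curve of uniformly bounded length in $PTD$.

The unstable tangent lines are therefore covered by $O(\nu^n\kappa^{-n})$ balls of radius $\kappa^n$. Their upper box dimension is at most $1+\log\nu/\log(1/\kappa)$, which is less than $3/2$ for small $\lambda$. The stable case is symmetric. This proves Proposition 1. ∎

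## 4. Proof of Theorem A

We show that $W$ has a diagram whose intersection matrix is $I+A'$, with $\Lambda_{A'}$ equivalent to $\Lambda_A$. The idea of changing matrix entries by even amounts is due to Franks [7].

Choose any diagram. Since
$$\chi(W,\partial_-W)=\tfrac12\bigl(\chi(\partial_+W)-\chi(\partial_-W)\bigr)=0,$$
it has the same number $m$ of upper and lower curves. Stabilize until $m$ exceeds the size of $A$. As $\Sigma$ is connected, an ambient isotopy applied to the upper curves makes each of them meet each lower curve.

Let $N_{ij}=|\alpha_i^+\cap\alpha_j^-|>0$. A small isotopy near an intersection point adds two more intersection points. So every integer matrix $N'$ with $N'\ge N$ entrywise and $N'\equiv N \pmod 2$ is the intersection matrix of a diagram for $W$.

Let $R=(I-A)\oplus I$, of size $m$. Both $R$ and $N$ have corank $k(A)$ mod 2. The map $SL_m(\mathbb Z)\to GL_m(\mathbb F_2)$ is onto. After multiplying $R$ on both sides by elements of $SL_m(\mathbb Z)$, we may therefore assume $R\equiv N \pmod 2$.

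The matrix $R$ has a nonzero entry $R_{ij}$, and $m\ge2$. Perform the following operations.

1. Add even multiples of row $i$ to the other rows, making their entries in column $j$ very negative.
2. Add a large even multiple of another row to row $i$, making all of column $j$ very negative.
3. Add large even multiples of column $j$ to the other columns.

We obtain a matrix $R'\equiv N \pmod 2$ with $R'\le-N$. It has the same determinant and cokernel as $I-A$.

The matrix $A'=I-R'$ is positive, so $\Lambda_{A'}$ is equivalent to $\Lambda_A$ by (T1). Moreover $I+A'=2I-R'$ is at least $N$ and is congruent to $N$ mod 2. Proposition 1 now proves Theorem A, with a thin basic set. ∎

## 5. Proof of Theorem B

### Necessity

Cut $M$ along one level surface for each edge. By (T2) and (T3), the pieces satisfy the conditions in the table. Here we use that a round 1-handle, twisted or not, is a 1-handle together with a 2-handle passing over it twice.

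Conditions (a) and (b) follow at once. In case (c), $H_j(W_v,\partial_-W_v)$ has dimension $k$ for $j=1,2$ and vanishes otherwise. By duality the same holds for $(W_v,\partial_+W_v)$. Vanishing in degree 0 gives $e^\pm\ge1$. The surjections $H_1(W_v,\partial_\pm W_v)\to\tilde H_0(\partial_\pm W_v)$ give $e^\pm\le k+1$. Finally, $\chi(W_v,\partial_-W_v)=0$ gives $e^++G^-=e^-+G^+$.

### Sufficiency: the flow and its graph

Put a vector field on each piece of an $L$-decomposition. Use Theorem A, with thin basic sets, at chaotic vertices. Use Proposition 1 with $A=(1)$ at saddle orbits, and the standard fields elsewhere.

By uniqueness of collars, after isotopies these fields fit together to form a smooth field on $M$. Since $L$ has no oriented cycles, the pieces can be ordered to form a filtration. The chain recurrent set is thus the union of the prescribed hyperbolic sets $\Lambda_v$.

Let $f_0$ be a Lyapunov function, given by (T4). Assign distinct numbers $c_v$ and $c_e$ to the vertices and edges, decreasing along the orientation of $L$. On $W_v$ put
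$$f_v=c_v+\varepsilon\bigl(f_0-f_0(\Lambda_v)\bigr),$$
with $\varepsilon>0$ small. On each side of $S_e$, in a short flow collar with time coordinate $t$, interpolate between $f_v$ and $c_e-t$ using a monotone cutoff in $t$. The ordering of the constants makes the result strictly decreasing along the flow in these collars. We obtain a Lyapunov function $f$ that is constant on each $S_e$.

In $W_v$, the levels of $f$ above and below $c_v$ consist of parallel copies of boundary components. The level $c_v$ is connected, being a nested intersection of compact connected sets, each obtained from $W_v$ by removing collars. So the Lyapunov graph of $f$ is $L$.

### Sufficiency: transversality

We use a dimension count, in the spirit of the arguments for thin horseshoes in [12]. Let $S$ be a regular level of $f$, and let $P=PTS$, a compact manifold of dimension 3. Call a subset of $P$ *small* if it is a countable union of sets of upper box dimension less than $3/2$.

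For a basic set $\Lambda$, let $E^u(\Lambda)\subset P$ consist of the pairs $(p,\ell)$ such that $p$ lies on the unstable manifold $W^u$ of an orbit in $\Lambda$ and the line $\ell$ contains $T_p(W^u\cap S)$. Define $E^s(\Lambda)$ similarly. The unstable manifolds of $\Lambda'$ and the stable manifolds of $\Lambda$ are transverse along $S$ exactly when $E^u(\Lambda')\cap E^s(\Lambda)=\emptyset$.

All these sets are small. For a rest point or periodic orbit they are countable unions of smooth curves, or are empty. For a thin basic set they are covered by the images of the local sets of tangent lines under countably many smooth holonomy maps.

If $E,E'\subset P$ are small, there is a diffeomorphism $h$ of $S$, isotopic to the identity, with $h(E)\cap E'=\emptyset$. To see this, choose $d$ vector fields on $S$ whose lifts span $TP$ everywhere. Composing their flows gives a family $h_t$, for $t$ near $0$ in $\mathbb R^d$, such that
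$$(t,\ell)\longmapsto(\ell,h_t\ell)\in P\times P$$
is a submersion. Its fibres have dimension $d-3$. The preimage of $E\times E'$ is therefore a countable union of sets of upper box dimension less than $d$. Its projection to $\mathbb R^d$ has measure zero, so almost every $h_t$ works.

Now treat the basic sets $\Lambda$ in decreasing order of $f$. Take $S$ just above the level of $\Lambda$. Let $E'=E^s(\Lambda)$, and let $E$ be the union of the sets $E^u(\Lambda')$ over all higher $\Lambda'$. Insert $h$ into the flow just above $S$, by adding a field tangent to the levels of $f$. This preserves $f$ and the basic sets, and makes all connections from higher basic sets to $\Lambda$ transverse. Later changes occur below $\Lambda$ and do not affect these connections.

Intersections of stable and unstable manifolds of a single basic set lie in that set, and are transverse by hyperbolicity. The final flow is thus a Smale flow realizing $L$. ∎

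## 6. Homological bounds and Theorem E

**Lemma 2.** *If $M$ has an $L$-decomposition, then $n_-(L)\le b(M)\le n_+(L)$. If moreover $L$ has no chaotic vertex, then $\pi_1M$ is generated by $n_+(L)$ elements. Every filling $\widehat W$ of a cobordism $W$ of type $v$ satisfies $d_v\le b(\widehat W)\le w_v$.*

*Proof.* For $W$ of type $v$, let $h(W)$ be the dimension of the cokernel of $H_1(\partial W)\to H_1(W)$. We claim that $h(W)\ge d_v$. Only case (c) needs proof.

By duality, the kernel of this map is Lagrangian, so $\dim H_1(W)=h(W)+G^++G^-$. The kernel of $H_1(\partial_-W)\to H_1(W)$ is isotropic, so that map has rank at least $G^-$. The exact sequence of $(W,\partial_-W)$ now gives
$$k\le e^--1+h(W)+G^+.$$
This says $h(W)\ge w_v-G^+-G^-$, proving the claim.

The Mayer–Vietoris sequence
$$\bigoplus_eH_1(S_e)\to\bigoplus_vH_1(W_v)\to H_1(M)\to H_1(L)\to0$$
gives $b(M)\ge\beta(L)+\sum h(W_v)\ge n_-(L)$. In the same way, $b(\widehat W)\ge h(W)\ge d_v$.

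For the upper bounds put $c_i(v)=\dim H_i(W_v,\partial_-W_v)$. Inspection of each type shows that
$$c_1(v)-c_0(v)=w_v-G_v^-+e_v^--1. \tag{4}$$
The Morse inequality for the filtration by the pieces gives
$$b(M)\le1+\sum_v\bigl(c_1(v)-c_0(v)\bigr)=n_+(L).$$
If no vertex is chaotic, $W_v$ is built on its lower boundary with exactly $c_i(v)$ handles of index $i$. The same count then bounds the rank of $\pi_1M$.

In a filling, the lower handlebodies contribute $G^--e^-$ to $c_1-c_0$, and the upper ones contribute 0. With (4), this gives $b(\widehat W)\le w_v$. ∎

**Lemma 3.** *Let $v$ be a chaotic vertex of an admissible graph. A closed manifold $M$ is a filling of a cobordism of type $v$ if and only if $d_v\le b(M)\le w_v$.*

*Proof.* Necessity is part of Lemma 2. Conversely, write $b=b(M)$ and $w=w_v$. We have $\max(b,G^+)\le w\le b+G^++G^-$. So there is an integer $u$ with
$$\max(b,G^+)\le u\le b+G^+,\qquad w-G^-\le u\le w .$$
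Put $p=b+G^+-u$ and $q=u+G^--w$. Then $0\le p\le\min(b,G^+)$ and $0\le q\le\min(u,G^-)$.

Embed in $M$ disjoint handlebodies whose genera are the incoming weights. Their core loops can represent arbitrary homology classes, so we may arrange that their union $H^+$ has $H_1(H^+)\to H_1(M)$ of rank $p$. Let $M'=M\setminus\operatorname{int}H^+$. By duality, the sequence of $(M,M')$ reads
$$H^1(M)\to H^1(H^+)\to H_1(M')\to H_1(M)\to0.$$
Hence $\dim H_1(M')=b+G^+-p=u$.

Next embed in $\operatorname{int}M'$ disjoint handlebodies whose genera are the outgoing weights, with union $H^-$, so that $H_1(H^-)\to H_1(M')$ has rank $q$. For $W=M'\setminus\operatorname{int}H^-$ we get
$$\dim H_1(W,\partial_-W)=\dim H_1(M',H^-)=u-q+e^--1=k.$$
So $W$ has type $v$. ∎

*Proof of Theorem E.* For these graphs, an $L$-decomposition is the same as a presentation of $M$ as a filling of a cobordism of type $v$. Apply Theorem B and Lemma 3. For a simple Smale flow, $e^\pm=G^\pm=1$, so $w_v=k+1$ and $d_v=\max(0,k-1)$. ∎

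## 7. Model decompositions and Theorem C

**Lemma 4.** *Let $L$ be admissible. Choose closed manifolds $Y_v$ as follows:*

* *if $v$ is chaotic, $Y_v$ is any manifold with $b(Y_v)=d_v$;*
* *if $v$ is a saddle orbit of defect 1, $Y_v$ is $S^2\times S^1$ or $\mathbb{RP}^3$;*
* *otherwise $Y_v=S^3$.*

*Choose also $n_+(L)-n_-(L)$ closed manifolds $Q_i$ of Heegaard genus at most one. Then the connected sum of $\beta(L)$ copies of $S^2\times S^1$, all the $Y_v$ and all the $Q_i$ has an $L$-decomposition.*

*Suppose further that $L$ is a tree, all $Q_i=S^3$, and $Y_u=S^3$ for all vertices $u$ on one side of an edge. Then the union of the pieces on that side is a handlebody.*

*Proof.* **Strands.** Replace each edge $e$ by $g_e$ parallel copies. At each vertex join $r_v$ incoming copies to $r_v$ outgoing copies in pairs, where
$$r_v=G_v^++G_v^--w_v+d_v=\max(0,\,G_v^++G_v^--w_v)\le\min(G_v^+,G_v^-).$$
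The copies join up into directed paths, which we call *strands*. Since $\sum_v(G_v^++G_v^-)=2\sum_eg_e$, the number of strands is
$$\sum_eg_e-\sum_vr_v=n_+(L)-n_-(L).$$
In particular, $n_+\ge n_-$, with equality exactly when all weights vanish. Assign one $Q_i$ to each strand.

**A decomposition along spheres.** Let $P_v$ be $S^3$ with $e_v^++e_v^-$ open balls removed. If $e_v^\pm>0$, give $P_v$ a diagram on the round sphere with $e_v^--1$ parallel lower circles and $e_v^+-1$ parallel upper circles. Take the two families close to two perpendicular great circles. Each lower circle then meets each upper circle twice. Each upper boundary sphere is joined to each lower one by *vertical arcs* $\{\mathrm{pt}\}\times[-1,1]$.

Gluing the $P_v$ according to $L$ gives $\#^{\beta(L)}(S^2\times S^1)$. Represent the strands by disjoint arcs in this manifold. Each arc starts just before the sphere of its first edge, is vertical in every intermediate piece, and ends just after the sphere of its last edge. The gluing maps can be chosen so that the vertical arcs match up.

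**Inserting the $Q_i$.** Suppose a strand has $l$ edges. In the corresponding $Q_i$, take $l$ parallel Heegaard tori and a short arc crossing each once in the product direction. Remove ball neighbourhoods $D^2\times[0,1]$ of this arc and of the arc of the strand. Glue the complements so that the $l$ circles on the two boundary spheres match.

This forms the connected sum with $Q_i$ and raises by one the genus of each surface along the strand. Each end piece acquires a boundary connected summand $S^1\times D^2$. In each intermediate piece, a vertical $D^2\times[-1,1]$ is replaced by $T_0\times[-1,1]$, where $T_0$ is a punctured torus. After all strands have been treated, $S_e$ has genus $g_e$.

**The pieces.** At sinks and sources we obtain the required balls and solid tori. At any other vertex, each strand meeting it adds a torus summand to the diagram surface:

* a strand passing through $v$ adds no curve;
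* a strand ending at $v$ adds one lower curve, lying in its torus;
* a strand starting at $v$ adds one upper curve, lying in its torus.

The diagram thus has $e^--1+G^+-r_v$ lower curves and $e^+-1+G^--r_v$ upper curves. All intersection numbers are 0 or 2.

For a rest point of index 1 these counts are $1$ and $0$, and for index 2 they are $0$ and $1$, as required. In case (c) both counts equal $k-d_v$.

Finally, take the connected sum of each piece with $Y_v$ in its interior. A chaotic piece then has
$$\dim H_1(W_v,\partial_-W_v)=k-d_v+b(Y_v)=k.$$
A saddle orbit piece has a diagram with one curve of each kind, meeting in 0 or 2 points. When $d_v=1$, this is the genus one diagram of $S^2\times S^1$ or $\mathbb{RP}^3$. If the two curves are disjoint, a finger move makes them meet twice. Thus every piece has the required type.

For the last assertion, the side in question is initially a ball. Each strand crossing the edge adds a boundary summand $S^1\times D^2$ to it. Each strand contained in that side adds a connected summand $S^3$. The result is a handlebody. ∎

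*Proof of Theorem C.* We treat $M\#Z$, taking $Z=S^3$ if there is no chaotic vertex.

Suppose $L$ is realized. It is admissible by Theorem B. Lemma 2 gives condition 2. It also gives condition 3, because $\pi_1M$ has rank $n+m$ by Grushko's theorem.

The piece at a saddle orbit of defect 1 has a genus one diagram consisting of two essential curves that meet twice. Their algebraic intersection number is $0$ or $\pm2$, so the piece is a twice-punctured $S^2\times S^1$ or $\mathbb{RP}^3$. Replace each such piece by $S^2\times[0,1]$. This removes $o(L)$ prime summands, each of them $S^2\times S^1$ or $\mathbb{RP}^3$.

The remaining manifold still splits with dual graph $L$, so its first rational Betti number is at least $\beta(L)$. By uniqueness of prime decomposition, at least $\beta(L)$ of the summands $S^2\times S^1$ remain. This proves condition 1.

Conversely, assume the conditions. We distribute the summands among the places provided by Lemma 4.

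* By condition 1, we can reserve $\beta(L)$ copies of $S^2\times S^1$, and then assign a copy of $S^2\times S^1$ or $\mathbb{RP}^3$ to each saddle orbit of defect 1.
* Every prime summand of $M$ has $b\in\{0,1\}$. Since $b(M)\ge n_-(L)$, we can assign $d_v$ further summands with $b=1$ to each chaotic vertex $v$.
* If there is a chaotic vertex, we also assign $Z$ and all summands with $b=0$ to one such vertex.

The number of summands left is $b(M)-n_-(L)$ if there is a chaotic vertex, and $n+m-n_-(L)$ otherwise. By condition 2 or 3, it is at most $n_+(L)-n_-(L)$. Use these summands as the $Q_i$, adding copies of $S^3$ as needed. Lemma 4 and Theorem B finish the proof. ∎

## 8. Proof of Theorem D

The next lemma is a simultaneous version of the Fox reimbedding theorem of Scharlemann and Thompson [15]. Like theirs, its proof is an induction on compressions.

**Lemma 5.** *Let a closed non-Haken manifold $M$ be cut along disjoint closed orientable surfaces into pieces $W_v$. Then the dual graph is a tree, and there are fillings $\widehat W_v$ whose connected sum is $M$.*

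*Proof.* Every closed orientable surface in $M$ separates, since otherwise it would compress to a nonseparating sphere or incompressible surface. So the dual graph is a tree.

We induct on the sum of the squares of the genera. If all the surfaces are spheres, fill with balls. Otherwise some surface is compressible. An innermost circle argument then gives a disc $\Delta$ in a piece $W$ whose boundary is essential in a component $F$ of $\partial W$. Let $W'$ be the piece across $F$.

Compress $F$ along $\Delta$. This lowers the complexity, replaces $W'$ by $W'\cup N(\Delta)$, and cuts $W$ along $\Delta$. Apply the inductive hypothesis to the new pieces.

The filling of $W'\cup N(\Delta)$ is also a filling of $W'$, because $N(\Delta)$ is a 1-handle attached to the filling handlebodies.

If $\partial\Delta$ separates $F$, then $\Delta$ separates $W$, since the new dual graph is again a tree. Thus $W$ is a boundary sum $W_1\natural W_2$. Taking the boundary sum of the two corresponding handlebodies shows that $\widehat W_1\#\widehat W_2$ is a filling of $W$.

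If $\partial\Delta$ does not separate $F$, then $W=W_1\natural(S^1\times D^2)$. Since $S^3$ is a filling of the solid torus, $\widehat W_1\#S^3=\widehat W_1$ is a filling of $W$. In both cases the connected sum of all the fillings is still $M$. ∎

*Proof of Theorem D.* We first show that, for each kind of vertex, the condition in case 1, 2 or 3 says exactly that $M$ is a filling of a cobordism of type $v$. In case 3 this is the statement itself, and in case 1 it is Lemma 3.

In case 2 it is clear for balls and solid tori. For a rest point of index 1, filling the lower boundary produces a handlebody of genus $G^+=w_v$. So the fillings are exactly the manifolds with a Heegaard splitting of genus $w_v$, that is, those with $g(M)\le w_v$. Index 2 is symmetric.

Now suppose $L$ is realized on a non-Haken manifold $M$. By Theorem B and Lemma 5, $L$ is an admissible tree and $M$ is the connected sum of fillings $\widehat W_u$. Since $M$ is irreducible, there is a vertex $v$ with $\widehat W_v\cong M$ and $\widehat W_u\cong S^3$ for all $u\neq v$. Lemma 2 gives $d_u=0$ for $u\ne v$.

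Conversely, let $M$ be any closed orientable 3-manifold that is a filling of a cobordism $W$ of type $v$. Suppose $L$ is an admissible tree with $d_u=0$ for $u\ne v$. Apply Lemma 4 with all $Q_i=S^3$, with $Y_u=S^3$ for $u\neq v$, and with any permitted $Y_v$. For each edge $e$ at $v$, it decomposes a handlebody of genus $g_e$ according to the branch of $L$ beyond $e$.

Transport these decompositions to the handlebodies that fill $W$. This gives an $L$-decomposition of $M$, and Theorem B realizes $L$ on $M$. ∎

## References

1. R. Bowen, *One-dimensional hyperbolic sets for flows*, J. Differential Equations 12 (1972).
2. R. Bowen and J. Franks, *Homology for zero-dimensional nonwandering sets*, Ann. of Math. 106 (1977).
3. F. Chen, *Lyapunov graphs of non-singular Morse–Smale flows on $S^1\times S^2$*, arXiv:2609.02271.
4. C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS 38, Amer. Math. Soc., 1978.
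5. R. N. Cruz and K. A. de Rezende, *Cycle rank of Lyapunov graphs and the genera of manifolds*, Proc. Amer. Math. Soc. 126 (1998).
6. J. Franks, *Flow equivalence of subshifts of finite type*, Ergodic Theory Dynam. Systems 4 (1984).
7. J. Franks, *Nonsingular Smale flows on $S^3$*, Topology 24 (1985).
8. K. Meyer, *Energy functions for Morse Smale systems*, Amer. J. Math. 90 (1968).
9. Ł. P. Michalak, *Combinatorial modifications of Reeb graphs and the realization problem*, arXiv:1811.08031.
10. J. Milnor, *Lectures on the h-Cobordism Theorem*, Princeton Univ. Press, 1965.
11. J. Morgan, *Non-singular Morse–Smale flows on 3-dimensional manifolds*, Topology 18 (1979).
12. J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations*, Cambridge Univ. Press, 1993.
13. K. A. de Rezende, *Smale flows on the three-sphere*, Trans. Amer. Math. Soc. 303 (1987).
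14. K. A. de Rezende, G. G. E. Ledesma and O. Manzoli Neto, *Smale flows on $\mathbb S^2\times\mathbb S^1$*, arXiv:1407.6401.
15. M. Scharlemann and A. Thompson, *Surfaces, submanifolds, and aligned Fox reimbedding in non-Haken 3-manifolds*, arXiv:math/0308011.
16. L. P. Shilnikov, *On a new type of bifurcation of multidimensional dynamical systems*, Soviet Math. Dokl. 10 (1969).
17. F. W. Wilson, *Smoothing derivatives of functions and applications*, Trans. Amer. Math. Soc. 139 (1969).
18. B. Yu, *Lyapunov graphs of nonsingular Smale flows on $S^1\times S^2$*, Trans. Amer. Math. Soc. 365 (2013).
19. B. Yu, *Every 3-manifold admits a structurally stable nonsingular flow with three basic sets*, Proc. Amer. Math. Soc. 144 (2016).
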